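\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{defn}{Definition}
\newtheorem{lemma}{Lemma}

\def\pf{\noindent{\bf Proof:} }
\def\eproof{\hfill$\Box$\medskip}

\title{Generating Atoroidal Graphs from a Single Link Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bridgeman showed that hyperbolic atoroidal graphs are generated by surgery
from a sequence of link projections $T_n$, and that $T_4$ generates every one
outside the sequence. We show that each single $T_n$ with $n\ge4$ does the
same with finitely many exceptions, and we find all graphs with this property.
They form three infinite families. Every other hyperbolic graph except $T_3$
misses infinitely many, but only an exponentially small fraction.
\end{abstract}

\section{Introduction}
A recursive enumeration of link projections has to start somewhere, and one
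may ask how much the starting point matters. In this paper we answer this
question for the surgery introduced by Bridgeman \cite{Br}.

A link projection is a 4-valent graph in $S^2$, taken up to homeomorphism. It
is {\em atoroidal} if each simple closed curve crossing it at most four times
bounds a disk meeting it in at most two disjoint arcs or in a single crossing.
Apart from four small graphs, atoroidal graphs have no face with fewer than
three sides and are called {\em hyperbolic}. A {\em surgery} takes three
consecutive edges of a face with at least four sides and pinches the outer two
together. We write $H\prec G$, and call $H$ an {\em ancestor} of $G$ and $G$ a
{\em descendant} of $H$, if $G$ comes from $H$ by zero or more surgeries.

Bridgeman proved that the initial hyperbolic graphs are the $n$-gonal
antiprisms $T_n$, $n\ge3$. The graph $T_3$ admits no surgery, and the sets
$C_n$ of proper descendants of $T_n$ satisfy
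$C_4\supseteq C_5\supseteq\cdots$. So $C_4$ consists of all non-initial
hyperbolic graphs. This refines Tutte's wheel theorem \cite{T1}. Generation
from the whole sequence was also proved, for the dual quadrangulations, by
Brinkmann et al.\ \cite{BG}. Generation from $T_4$ appears again in the work of
Erokhovets \cite{E} on ideal right-angled polyhedra, where surgery is called a
restricted edge twist, and recently in that of Andreis, Maffucci and Polito
\cite{AMP}. These results do not say how much is lost in passing from $C_4$ to
$C_n$.

If any two non-adjacent edges of a face could be pinched, the question would
be one about graph minors. It would be settled by Seymour's splitter theorem
\cite{S} and the theorem of Oporowski, Oxley and Thomas \cite{OOT} that large
3-connected planar graphs have large wheel minors (see \cite{DDW} for bounds).
The splitter theorem fails for surgery: a wheel whose hub has been split into
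two adjacent vertices of degree at least four does not descend from that
wheel. The difficulty is that undoing a surgery needs a triangle, and a very
large graph may have only eight.

We show that $C_4\setminus C_n$ is finite for every $n$
(Theorem~\ref{main}). We then list all graphs from which all but finitely many
members of $C_4$ descend. They are the $T_n$ with $n\ge4$ and two further
explicit families (Theorem~\ref{class}). For an arbitrary hyperbolic graph
$H\ne T_3$, the proportion of graphs with $N$ vertices that do not descend from
$H$ is exponentially small in $N$ (Theorem~\ref{dense}). The largest number
$N(n)$ of vertices of a graph in $C_4\setminus C_n$ satisfies
$$n^{c\log n}\le N(n)\le 2^{C2^nn^2\log n}$$
for large $n$, with constants $c,C>0$. So no polynomial bound is possible. We
have not determined the true order of $N(n)$.

The proof undoes surgeries while preserving a distance, and uses Euler's
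formula to describe the graphs at which this process stops. The division into
long paths and many disjoint paths is in the spirit of \cite{OOT}.

\section{Duality}

\subsection*{Nodes and Squares}
Let $G$ be hyperbolic and let $Q$ be its dual. We call the vertices of $Q$
{\em nodes} and its faces {\em squares}. The following facts are standard
\cite{BG}. The duals of hyperbolic graphs are exactly the simple
quadrangulations of $S^2$ of minimum degree at least three in which every
4-cycle bounds a square. They are bipartite and 3-connected. The diagonals
joining nodes of one colour form a {\em Tait graph} $\Gamma$, whose vertices
and faces are the nodes of $Q$. The Tait graphs that arise are exactly the
simple 3-connected plane graphs, and that of $T_n$ is the wheel with $n$
spokes. We pass freely between $G$, $Q$ and $\Gamma$.

Two nodes have at most two common neighbours, and if they have two then they
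are opposite corners of a square. In $\Gamma$ this says that two faces meet in
at most a vertex or an edge. The squares at a node $x$ are therefore bounded
by a cycle of length $2\deg x$, the {\em link} of $x$. Euler's formula reads
\begin{equation}\label{euler}
\sum_v(4-\deg v)=8,
\end{equation}
so at least eight nodes are {\em cubic}, that is, of degree three.

\subsection*{Pushes}
\begin{defn}
Let $v$ be a cubic node with neighbours $a,b,c$, and let $vazb$ be a square.
To {\em push} $v$ to $z$ is to delete $v$ and add the edge $zc$. The push is
{\em simple} if $\deg a,\deg b\ge4$, and {\em legal} if the result is dual to
a hyperbolic graph.
\end{defn}

There are three pushes at $v$. In $\Gamma$ a push contracts an edge at a cubic
vertex or deletes an edge of a triangular face. Legal pushes are simple, and
they are exactly the inverses of surgeries. We use two results of Bridgeman.
Surgery on a hyperbolic graph gives a hyperbolic graph \cite[Lemma 1]{Br}. If
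a simple push at $v$ is illegal, then the other two pushes at $v$ are legal
\cite[Theorem 1]{Br}; this is a form of Tutte's triangle lemma.

\begin{lemma}\label{legal}
Consider a simple push of $v$ to $z$.

\noindent{\bf 1.} It is legal if another push at $v$ is illegal, and in
particular if $c$ is cubic.

\noindent{\bf 2.} The nodes $z$ and $c$ are not adjacent. If the push is
illegal, then $Q$ has a path $csqz$ with $s\ne v$ and $q\ne a,b$.
\end{lemma}
\pf Part 1 follows from Bridgeman's theorem. If $z$ were adjacent to $c$, then
$vazc$ would be a square and $a$ would have degree two. So an illegal simple
push creates a 4-cycle $zcsq$ that bounds no square. If $q=a$, then $vasc$ is
a square of $Q$, and it becomes the square $zasc$. Hence $q\ne a$, and likewise
$q\ne b$. \eproof

\section{Structure of the Cubic Nodes}

\subsection*{Fans}
By a {\em component} we mean a component of the subgraph of $Q$ induced by the
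cubic nodes. A {\em claw} is a component isomorphic to $K_{1,3}$.

\begin{defn}
A {\em fan} is a component which is a path $v_1\cdots v_k$, $k\ge3$, for which
there are further nodes $v_0,v_{k+1},s,t$ as follows. The edges $v_0v_1$ and
$v_kv_{k+1}$ are present, and for $0\le i\le k+1$ the node $v_i$ is adjacent
to $s$ if $i$ is odd and to $t$ if $i$ is even. We call $s,t$ its {\em hubs}.
\end{defn}

The next lemma is a planar form of the description of fans by Oxley and Wu
\cite{OW}.

\begin{lemma}\label{comp}
If $G$ is not initial, then each component is a node, an edge, a claw or a
fan.
\end{lemma}
\pf If a square had four cubic corners, their other neighbours would form a
4-cycle and $G$ would be $T_3$. So when three cubic nodes form a path, the
fourth corner of the square containing them is not cubic. A cubic node with
three cubic neighbours is thus the centre of a claw. Every other component is
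a path or a cycle, and nodes two apart on it have a common neighbour outside
it. A cycle makes $G$ initial, and a path with at least three nodes is a fan.
\eproof

By Lemma~\ref{legal}, a one-node component has at least two legal pushes. A
leaf of a larger component has exactly one simple push, its {\em end push},
and this is legal. In a fan we may make the end push of $v_1$ and then push
$v_2$ to $v_0$. The second push is simple and $v_3$ is still cubic, so it is
legal too. This {\em double push} deletes $v_1,v_2$ and adds the edge
$v_0v_3$.

\subsection*{Preserving Distance}
Fix a set $X$ of at most two nodes, called {\em poles}. We consider a number
$\rho$ of one of two kinds.

\smallskip
\noindent{\bf (a)} $\rho$ is the distance in $Q-X$ between two {\em marked}
nodes $u,w$.

\noindent{\bf (b)} There are two poles, not on a common square, and
$\rho\ge8$ is the length of a shortest cycle in $Q-X$ separating them.

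\begin{lemma}\label{key}
Suppose $G$ is not initial. Let $K$ be a component containing no pole, no
marked node and no corner of a square with two poles. Suppose some node of $K$
is adjacent to no pole. Then there is a legal push or double push at $K$ whose
new edge does not join the poles and creates no $u$--$w$ path in (a), or
separating cycle in (b), that avoids $X$ and is shorter than $\rho$.

If $X$ is empty, the same holds for any component with a leaf such that the
leaf and its cubic neighbour are unmarked.
\end{lemma}
\pf We label the nodes of $Q-X$ so that adjacent labels differ by $\pm1$. In
(a) let $\ell$ be the distance from $u$. In (b) a closed walk winding $j$
times round the annulus $S^2-X$ has length at least $\rho|j|$, since it splits
into cycles and retraced edges. On the infinite cyclic cover of $Q-X$, with
deck translation $\tau$ and a base node $o$, the formula
$$\ell(v)=\min_{j\in\mathbb Z}\bigl(d(\tau^jo,v)+\rho j\bigr)$$
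therefore gives a finite labelling with $\ell(\tau v)=\ell(v)+\rho$. It
descends to labels in $\mathbb Z/\rho$ which wind once along every separating
cycle. In either case we may change the label of an unmarked node, provided
adjacent labels still differ by $\pm1$.

Call the new edge {\em harmless} if it ends at a pole or the labels of its
ends differ by $\pm1$. It is enough to find such an edge with at most one end
in $X$. In (a) this is clear. In (b), a new edge avoiding $X$ will be homotopic
in the annulus to a path of length three in $Q-X$. Labels cannot wind along a
closed walk of length four, so they still wind once along every separating
cycle.

If $v$ has no pole neighbour, the push of $v$ to $z$ fails to be harmless only
when $z\notin X$ and the labels are monotone along $cvaz$ and $cvbz$. In that
case $\ell(a)=\ell(b)\ne\ell(c)$.

Suppose $K=\{v\}$. Then at most one of the three pushes fails to be harmless,
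and at least two are legal.

Suppose $K$ has a leaf $v$ with no pole neighbour, and its end push is not
harmless. By symmetry say $c,v,a,b,z$ have labels $-1,0,1,1,2$. Each neighbour
of the cubic node $c$ is adjacent to $a$ or $b$, so it is a pole or has label
$0$. Relabel $c$ by $1$, and the push is harmless. This also proves the last
statement of the lemma.

Otherwise every leaf has a pole neighbour, so $K$ is not an edge. Nor is it a
claw, since then two poles would lie on a square with a leaf. So $K$ is a fan
with $v_0\in X$ or $s\in X$, and we make the double push. If $v_0\in X$ it is
harmless. If $s\in X$ then $t\notin X$, as some node of $K$ has no pole
neighbour. Also $v_0,v_4\notin X$, as each lies on a square with $s$ and a node
of $K$. The neighbours $v_2,v_4$ of $v_3$ are both adjacent to $t$, so we may
give $v_3$ the label of $t$. Then $v_0v_3$ is harmless. \eproof

When there are two poles, put
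$$\kappa(v)=\deg v-4+(\mbox{number of poles adjacent to }v)$$
for $v\notin X$. It is negative only for a cubic node with no pole neighbour,
when it is $-1$. By (\ref{euler}), $\sum\kappa(v)$ is $-2$ if the poles are
adjacent and $0$ otherwise.

Write the link of a node $x$ as $\cdots v_ip_iv_{i+1}p_{i+1}\cdots$, with the
$v_i$ adjacent to $x$. If $v_i$ is cubic, let $v_ip_{i-1}z_ip_i$ be its square
not containing $x$.

\begin{lemma}\label{zip}
Suppose $k<\deg x$, the nodes $v_1,\dots,v_k$ are cubic, $p_1,\dots,p_{k-1}$
have degree four, and $z_1,\dots,z_k$ have degree at most four. Then
$z_1,\dots,z_k$ are distinct.
\end{lemma}
\pf Suppose $z_i=z_j=z$ with $j-i>0$ least. The four neighbours of $p_i$ are
$z_i,v_i,v_{i+1},z_{i+1}$, so $j>i+1$. Thus the neighbours of $z$ are
$p_{i-1},p_i,p_{j-1},p_j$. The curve through $x,v_i,z,v_j$ separates
$p_i,p_{j-1}$ from the other two, so $p_i$ and $p_{j-1}$ lie on a square at
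$z$. Its fourth corner is both $z_{i+1}$ and $z_{j-1}$. By minimality $j=i+2$.
But then $p_i$ and $p_{i+1}$ have three common neighbours $v_{i+1},z_{i+1},z$.
\eproof

\section{Partial Ordering}
We say that $G$ {\em reaches} $n$ if $T_k\prec G$ for some $k\ge n$. The main
work is to show that every large graph reaches $n$. We first see what this
gives.

\subsection*{Three Families}
By symmetry all surgeries on $T_m$, $m\ge4$, give the same graph $T_m^+$. Its
Tait graph is the wheel with hub $h$ and rim $r_1\cdots r_m$ together with the
edge $r_1r_3$. For $m\ge5$ let $U_m$ be the result of deleting the spoke
$hr_1$ from this. The next lemma sharpens \cite[Lemma 4]{Br}.

\begin{lemma}\label{three}
The ancestors of $T_m^+$ are the $T_k$ and $T_k^+$ with $4\le k\le m$ and the
$U_k$ with $5\le k\le m$.
\end{lemma}
\pf Let $m\ge5$. The components of $T_m^+$ are a claw centred at $r_2$ and a
fan. Their end pushes delete $r_1r_3$, $hr_1$ or $hr_3$, giving $T_m$ or
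$U_m$. The components of $U_m$ are two fans, one from the face $hr_2r_3$ to
$r_1$ and one from the face $hr_3r_4$ to $r_m$. Their end pushes contract
$r_1r_m$ or delete $hr_3$. The first gives $T_{m-1}^+$. So does the second,
because a further push, contracting $hr_2$, gives $T_{m-1}$. Finally $T_4^+$ is
the smallest non-initial graph, so its only proper ancestor is $T_4$. \eproof

Hence a non-initial graph that reaches $n$ descends from $T_n^+$, and so from
$T_n$. From now on $n\ge5$.

\subsection*{Large Faces}
\begin{lemma}\label{two}
Suppose $x,y$ are not on a common square, and every cycle separating them has
length at least $2m$, where $m\ge4$.

\noindent{\bf 1.} If $x,y$ have different colours, then $G$ reaches $m$.

\noindent{\bf 2.} If they have the same colour, then some ancestor has a square
$xuyw$ with $u,w$ at distance at least $2m-2$ in the complement of $x,y$.
\end{lemma}
\pf Take $X=\{x,y\}$ and pass to a smallest ancestor in which the hypothesis
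still holds. The links of the poles separate them, so both poles have degree
at least $m$. If $G=T_k$, the poles are its two $k$-gons, which have different
colours, and $k\ge m$. So assume $G$ is not initial.

Suppose a cubic node has no pole neighbour, and apply Lemma~\ref{key}. By
minimality the poles now lie on a common square. They are not adjacent, so
they are opposite corners and have the same colour. The new edge is a side of
this square and so ends at a pole. The other corners $u,w$ were joined by a
path of length two through a deleted node, with $x$ on one side and $y$ on the
other. Any remaining $u$--$w$ path avoiding $X$ forms with it a separating
cycle of $Q$. This gives the conclusion of part 2.

Otherwise $\kappa\ge0$ everywhere, so $\kappa=0$ everywhere. Thus all $v_i$ in
the link of $x$ are cubic. If some $p_i$ is adjacent to $y$, it is cubic, and
the square $v_{i+1}p_iyp_{i+1}$ shows that $p_{i+1}$ is adjacent to $y$. The
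whole link is then cubic, contrary to Lemma~\ref{comp}. So every $p_i$ has
degree four and no $z_i$ is a pole. By Lemma~\ref{zip} the $z_i$ are distinct.

The push of $v_1$ to $z_1$ is simple, and its only effect on $Q-X$ is to delete
$v_1$. It does not put $y$ in the link of $x$, so by minimality it is illegal.
By Lemma~\ref{legal}, $z_1$ is adjacent to some $p_j$ with $j\ne0,1$, and is
not adjacent to $x$. So $z_1$ is $z_j$ or $z_{j+1}$, a contradiction. \eproof

Part 1 is sharp, as $T_m$ shows. It has the following consequence.

\smallskip
\noindent$(*)$ {\em If a component has at least $2n$ nodes, then $G$ reaches
$n$.}

\smallskip
\noindent This is clear if $G$ is initial. Otherwise the component is a fan.
Its hubs have different colours, and they are not adjacent because $sv_1v_2t$
is not a square. A cycle separating them meets $v_1$ or $v_2$, and so runs
through the whole fan.

Put $\Lambda=10^5n^2$.

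\begin{lemma}\label{one}
Let $x,y$ be distinct nodes that are adjacent or have the same colour. If two
neighbours $u,w$ of $x$ are at distance at least $\Lambda$ in $Q-\{x,y\}$, then
$G$ reaches $n$.
\end{lemma}
\pf Pass to a smallest ancestor with four such nodes, and take $X=\{x,y\}$.
The link of $x$ is connected after removing $y$, so $\deg x\ge\Lambda/2$. By
$(*)$ we may assume that $G$ is not initial and all components have fewer than
$2n$ nodes. We find a long ladder along $x$ and turn it into a fan.

Let $E$ consist of $u,w,y$ and the other corners of squares containing both
poles. Then $|E|\le7$. By Lemma~\ref{key} every cubic node with no pole
neighbour lies in a component meeting $E$, so there are at most $14n$ of them.
As $\sum\kappa\le0$, the positive values of $\kappa$ also sum to at most $14n$.
Call a node of $Q-X$ {\em regular} if $\kappa=0$ and it is not in $E$. A
regular node is cubic with one pole neighbour, or has degree four and none.
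There are at most $30n$ irregular nodes, of total degree at most $134n$. So at
most $30n+134n(1+3+9+27)=5390n$ nodes lie within distance four of them in
$Q-X$. With $k=n+1$, we can therefore choose consecutive neighbours
$v_{-1},\dots,v_{k+2}$ of $x$ in $Q-X$ such that every node within distance four
of them in $Q-X$ is regular.

These $v_i$ are cubic. Their neighbours $p_i$ are neither equal nor adjacent
to $y$, since otherwise $v_i$ would lie on a square with both poles. So the
$p_i$ have degree four, the $z_i$ are regular, and by Lemma~\ref{zip} the
$z_i$ are distinct.

Use the Tait graph in which $x$ is a face. The $v_i$ are consecutive vertices
of $x$, the $z_i$ are not on $x$, and $p_i$ is the quadrilateral
$v_iv_{i+1}z_{i+1}z_i$. Let $r_i$ be the other face on the edge $z_iz_{i+1}$.
As in Lemma~\ref{two}, minimality makes the push of $v_1$ to $z_1$ illegal. By
Lemma~\ref{legal}, $r_0$ or $r_1$ meets $x$. For the indices $0\le i\le k+1$,
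one of three cases holds.

{\bf Case 1:} Some $z_i$ is cubic. Then it lies on the face $y$. So do its
neighbours $z_{i\pm1}$, which are then cubic too. Hence all the $z_i$ lie on a
face $R=y$ which meets $x$, and are cubic.

{\bf Case 2:} All $z_i$ have degree four, and one of $r_0,\dots,r_k$ is a
triangle. Then its third vertex is $y$. The faces $r_{i\pm1}$ next to it
contain $y$ and are triangles too. Hence $r_0,\dots,r_k$ are triangles with a
common vertex $V=y$ on $x$.

{\bf Case 3:} All $z_i$ have degree four, and each of $r_0,\dots,r_k$ is a
quadrilateral $z_iz_{i+1}v'_{i+1}v'_i$. None contains $y$, so the $v'_i$ are
regular. One of them lies on $x$. Any $v'_i$ on $x$ is cubic, and both its
edges other than $v'_iz_i$ lie on $x$. Hence the $v'_i$ are consecutive cubic
vertices of $x$. They differ from each other and from the $v_i$, since the
$z_i$ are distinct.

We now make three series of pushes. Each push is simple, and we show it is
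legal by exhibiting an illegal push at the same node.

In Case 3, push $v'_1,\dots,v'_{k+1}$ in turn to $v'_0$. Contracting $v'_iz_i$
instead is illegal, as $p_i$ would share three vertices with $x$. We obtain
triangles $r_0,\dots,r_k$ with a common vertex $V$ on $x$, as in Case 2.

Next push $r_1,\dots,r_k$ in turn to $r_0$, deleting $Vz_1,\dots,Vz_k$.
Deleting $z_iz_{i+1}$ instead is illegal, as the new face would share
$V,v_i,v_{i+1}$ with $x$. Now $z_1,\dots,z_k$ are cubic, and
$z_0,\dots,z_{k+1}$ lie on a face $R$ which meets $x$, as in Case 1.

Finally push $z_2,\dots,z_k$ in turn to $z_1$. Contracting $z_iv_i$ instead is
illegal: $R$ would meet $x$ in a second vertex, whose neighbours along $R$ are
not on $x$. Now $v_1p_1\cdots p_{k-1}v_k$ is a path of $2n+1$ cubic nodes, and
$(*)$ applies. \eproof

\begin{lemma}\label{degree}
If $G$ does not reach $n$, then every node has degree at most
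$(\Lambda+1)^\Lambda$.
\end{lemma}
\pf First, no two nodes $x,y$ are joined by $\Lambda+2$ internally disjoint
paths. If they are not on a common square, every separating cycle meets all
the paths, and Lemmas~\ref{two} and~\ref{one} apply. Otherwise join them by an
edge or a diagonal $\gamma$. At least $\Lambda+1$ of the paths differ from
$\gamma$, and these are linearly ordered in $S^2-\gamma$. Let $u,w$ be the
neighbours of $x$ on the first and last. A $u$--$w$ path in $Q-\{x,y\}$ meets
them all, so Lemma~\ref{one} applies.

Now fix a node $x$. By Lemma~\ref{one}, with $y$ a third neighbour, any two
neighbours of $x$ are at distance less than $\Lambda$ in $Q-x$. So $Q-x$
contains a rooted tree of depth less than $\Lambda$ which contains all
neighbours of $x$ and has no other leaves. A node with $j$ children is joined
to $x$ by $j$ internally disjoint paths, so $j\le\Lambda+1$. The tree has at
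most $(\Lambda+1)^\Lambda$ nodes. \eproof

\subsection*{Tubes}
It remains to treat graphs of large diameter. A {\em word} is a sequence of
letters in $\mathbb Z/6$. Start with a hexagon whose nodes occupy positions
$0,\dots,5$. For each letter $i$ in turn, attach a square along the two edges
at position $i$, and let its new corner take over that position. Our words $W$
will begin with $024$ and end with $135$. Identifying the three first nodes in
even positions, and the three last nodes in odd positions, and merging the
double edges so formed, gives a quadrangulated sphere $Q(W)$. Put $B=024135$.

Consecutive letters that do not differ by $\pm1$ commute. So $Q(W)$ depends
only on the six subwords formed by the letters $i$ and $i+1$. The node created
by a letter $i$ lies on the squares of that letter, the next letter $i$, and
the letters $i\pm1$ between them. If this node is cubic, erasing the letter
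pushes it to the previous node in position $i$.

\begin{lemma}\label{tube}
If two nodes of $Q$ are at distance at least $2L+1$, where $L\ge2$, then
$Q(B^L)\prec Q$.
\end{lemma}
\pf Pass to a smallest ancestor with two such nodes, and mark nodes $u,w$ at
distance exactly $2L+1$. Any two nodes of an initial graph, or of one
component, are within distance three. So $G$ is not initial, and no component
contains both marks. Apply Lemma~\ref{key} with no poles. Every component
contains a mark, and every leaf is equal or adjacent to that mark. So a
component has at most three nodes unless it is a claw centred at a mark. By
(\ref{euler}) there are two such claws, and all other nodes have degree four.

The squares at $u$ form a disk bounded by a hexagon, three alternate nodes of
which have no edges leaving the disk. Given any such disk, each of these nodes
lies on just one square outside it, and the fourth corners of these three
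squares are outside the disk. If these corners are distinct, adding the
squares gives a larger disk of the same kind, as no degree exceeds four. If two
coincide, the resulting 4-cycle bounds the third square and the sphere closes
up. The closing node is the centre of a claw, so it is $w$. There are thus
$2L$ layers of three squares, and $Q=Q(B^L)$. \eproof

\begin{lemma}\label{halve}
$Q(B^{2^n+1})$ reaches $n$.
\end{lemma}
\pf We show that pushes turn $B(21)^kB^{2L}$ into $B(21)^{k+1}B^L$. Denote the
letter $i$ in the $t$-th triple of the factor $B^{2L}$ by $(i,t)$, so
$1\le t\le4L$ and $i+t$ is odd. Put
$$\alpha_t=(1-t,t)\quad(1\le t\le4L-1),\qquad
\beta_j=(j+2,t_j)\quad(1\le j\le2L-1),$$
where $t_j=2j$ for odd $j$ and $t_j=2j+1$ for even $j$. These letters are
distinct. Erase $\alpha_{4L-1},\dots,\alpha_1,\beta_{2L-1},\dots,\beta_1$ in
this order. When its turn comes, each of these letters $(i,t)$ creates a cubic
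node, whose other two squares are as follows.
\begin{center}
\begin{tabular}{ll}
$\alpha_{4L-1}$ & $(i-1,t+1)$, $(i+1,t+1)$\\
other $\alpha_t$ & $(i+1,t+1)$, $(i,t+2)$\\
$\beta_j$ with $j$ even or $j=2L-1$ & $(i-1,t+1)$, $(i,t+2)$\\
other $\beta_j$ & $(i-1,t+1)$, $(i,t+4)$
\end{tabular}
\end{center}
For the last line, note that $(i+1,t+1)$, $(i,t+2)$, $(i-1,t+3)$ and
$(i+1,t+3)$ are $\alpha_{t+1},\alpha_{t+2},\alpha_{t+3}$ and $\beta_{j+1}$. So
each erasure is a push. Its target has degree at least three, since a letter
$i\pm1$ still lies between the erased letter and the previous $i$. This letter
is $\alpha_{t-1}$ or $\beta_{j-1}$, or a letter $5$ of the first $B$ for
$\alpha_1$, or $(2,1)$ for $\beta_1$.

The six subwords of $B^{2L}$ alternate. In them the erased letters form
adjacent pairs: first the $\alpha_t,\alpha_{t+1}$, then
$\beta_{2L-1},\alpha_{4L-1}$ and the $\beta_j,\beta_{j+1}$. Only $\alpha_1$ in
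the subword on $\{0,1\}$ and $\beta_1$ in the subword on $\{2,3\}$ are
unpaired. So each subword stays alternating with the same first and last
letters, except that the first of these two loses its first $0$ and the second
its first $3$. As $6L+2$ letters remain, we have the subwords of $21B^L$.

Repeating this $n$ times takes $B^{2^n+1}$ to $B(21)^nB$. Take the nodes in
even positions as the vertices of the Tait graph. For $BB$ it is a triangular
prism with one more vertex joined to a triangular face, and is 3-connected.
Each factor $21$ subdivides the last edge in position $2$ and joins the new
vertex to the vertex in position $0$. This preserves 3-connectedness, so
$Q(B(21)^nB)$ is dual to a hyperbolic graph. Working backwards, each of our
pushes is the inverse of a surgery, and so all were legal. The $n$ new vertices
and $n$ new triangles form a path of cubic nodes, and $(*)$ applies. \eproof

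\subsection*{The Threshold}
\begin{thm}\label{main}
Let $n\ge5$ and $\Lambda=10^5n^2$. A non-initial hyperbolic graph descends
from $T_n$ if it has a face with more than $(\Lambda+1)^\Lambda$ sides, or if
its dual has diameter at least $2^{n+1}+3$. Hence $C_4\setminus C_n$ is finite,
and
$$N(n)\le(\Lambda+1)^{\Lambda(2^{n+1}+3)}.$$
\end{thm}
\pf Such a graph reaches $n$, by Lemma~\ref{degree} or by Lemmas~\ref{tube}
and~\ref{halve}. It descends from $T_n$ by Lemma~\ref{three}. For any other
graph the bounds on degree and diameter bound the number of nodes, which
exceeds the number of vertices of $G$ by two. \eproof

\begin{thm}\label{class}
All but finitely many members of $C_4$ descend from a hyperbolic graph $H$ if
and only if $H$ is $T_k$ or $T_k^+$ with $k\ge4$, or $U_k$ with $k\ge5$.
\end{thm}
\pf If $H$ has this property, then $H\prec T_m^+$ for large $m$, so $H$ is on
the list by Lemma~\ref{three}. Conversely, each graph on the list is an
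ancestor of some $T_n^+$. Every member of $C_n$ descends from $T_n^+$, and
Theorem~\ref{main} applies. \eproof

The finite sets in Theorem~\ref{main} are necessarily large.

\begin{lemma}\label{lower}
If $h\ge2$ and $n\ge27^h$, then $N(n)\ge3^{h^2}$.
\end{lemma}
\pf Put $d=3^h$. Take the complete $d$-ary plane tree of depth $h$ and join
its leaves in a cycle. This graph $\Gamma$ is 3-connected, is not a wheel, and
has at least $d^h=3^{h^2}$ edges. Suppose legal pushes take it to the wheel with
$n$ spokes, and let $S$ be the set of $2n$ surviving edges.

For a vertex $c$ other than the root, let $A(c)$ consist of the edge above
$c$, the tree edges below $c$, and the cycle edges between leaves below $c$. It
meets the other edges in at most three vertices, one being the parent of $c$.
Call $c$ {\em heavy} if $|A(c)\cap S|\ge2$, and call the root heavy too.

Suppose $b$ has four heavy children $c$. At every stage each of these sets
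$A(c)$ and its complement both retain at least two edges. By 3-connectedness
they meet in three vertices, so $A(c)$ retains an edge at the image of $b$.
Thus the image of $b$ always has degree at least four. Two such vertices are
never merged, since every contraction has a cubic end. A wheel has only one
vertex of degree above three. So at most one vertex has more than three heavy
children, and there are at most $d\,3^{h-1}$ heavy vertices.

Each edge of $S$ lies above a heavy vertex, or in $A(c)$ for a non-heavy child
$c$ of a heavy vertex, or on the cycle between two children of a heavy vertex.
Hence $2n\le(2d+1)d\,3^{h-1}\le27^h$, a contradiction. \eproof

Taking $h=\lfloor\log_{27}n\rfloor$ gives $N(n)\ge n^{c\log n}$.

\section{Enumeration}
An enumeration begun at a graph outside our three families misses infinitely
many graphs. We finish by showing that it still finds almost all of them.

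\begin{lemma}\label{pocket}
Let $abc$ be a triangle of $\Gamma$ with vertices on both sides. Replacing
everything on one side by a single vertex joined to $a,b,c$ gives an ancestor
of $\Gamma$.
\end{lemma}
\pf Call that side the outside. Pass to a smallest ancestor with the same
triangle and inside, and with a vertex outside. It is not a wheel, and $a,b,c$
are not cubic. The triangle together with the outside is 3-connected, so by
(\ref{euler}) there is a component $K$ outside. No legal push removes the last
outside vertex. By minimality, therefore, each legal push at $K$ deletes an
edge of $abc$.

An outside face contains at most one such edge, so $K$ is not a single node.
Each leaf of $K$ is a triangular face on such an edge, so $K$ is not an edge.
If $K$ is a fan, the double push deletes the edge $v_0s$ of $abc$ and then
restores it by contracting $v_2v_0$. A vertex remains outside, as otherwise
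$v_2$ would have been the centre of a claw. This contradicts minimality. So $K$
is a claw with its leaves on $ab,bc,ca$, and its centre is the only vertex
outside. \eproof

\begin{thm}\label{dense}
For each hyperbolic graph $H\ne T_3$ there is $\delta<1$ such that, for large
$N$, the proportion of hyperbolic graphs with $N$ vertices that do not descend
from $H$ is at most $\delta^N$.
\end{thm}
\pf Choose a Tait graph of $H$ with a cubic vertex $r$, and make the three
faces at $r$ triangles by surgery. Deleting $r$ leaves a 3-connected graph $P$,
with $e$ edges say, bounded by a triangle and having an interior vertex. A
{\em copy} of $P$ is a triangle with a side isomorphic to $P$. By
Lemma~\ref{pocket}, a Tait graph with more than $e$ edges that contains a copy
of $P$ descends from $H$.

The rest is the usual pattern argument, as in \cite{BGR}. The number $a_N$ of
hyperbolic graphs with $N$ vertices is $4^{N+o(N)}$ \cite{T2,RW}. Let $b_N$ of
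them fail to descend from $H$. Each of these has a Tait graph $\Gamma$ with at
least $N/2$ faces and no copy of $P$. Choose $j=\lfloor\varepsilon N\rfloor$
faces. In each, join a new vertex to three consecutive vertices and fill one of
the new triangles with $P$. The result is 3-connected and has $N+ej$ edges.

Every copy of $P$ in the result contains a new edge. A copy is determined by
the image of one directed edge and one side of it, so an edge lies in at most
$4e$ copies. There are thus at most $4e^2j$ copies. We recover $\Gamma$ and the
chosen faces by naming the inserted copies and the new corner of each, which
can be done in at most $M^j$ ways, where $M=3\cdot2^{4e^2}$. As $\Gamma$ has at
most $4N$ automorphisms,
$$\frac{b_N}{4N}\binom{\lceil N/2\rceil}{j}\le2M^ja_{N+ej}.$$
The binomial coefficient is at least $(2\varepsilon)^{-j}$, so
$b_N\le4^{N+o(N)}(2\varepsilon M4^e)^j$. Now take $\varepsilon$ small. \eproof

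In particular, any finite set of hyperbolic graphs other than $T_3$ has a
common descendant.

\end{document}
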